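# Plane branches under holomorphic flows, without blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortuny Ayuso and Ribón determined the first Puiseux coefficient of a plane branch that is moved by a holomorphic flow, and deduced a solution of Zariski's moduli problem. Their proof follows the branch and the vector field through a sequence of blow-ups. We prove their theorem by the chain rule, using only that a vector field is invariant under its own flow. The resulting identity also gives the existence and uniqueness of normal forms, and a short proof that some analytic classes are not complete.

## 1. Results and previous work

Let $\Gamma\subset(\mathbb C^2,0)$ be a branch of multiplicity $n$ with primitive parametrization $\gamma(t)$. For a 1-form $\omega$ put $\nu(\omega)=1+\operatorname{ord}_t(\gamma^*\omega/dt)$. Let $S$ be the set of finite orders of the series $h\circ\gamma$, for functions $h$, and let $\Lambda$ be the set of finite values of $\nu$. A vector field is *singular* if it vanishes at $0$, and *nilpotent* if moreover its linear part is nilpotent.

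The central theorem of [FR] is the following. References to [FR] use the arXiv numbering.

**Theorem A** (contact formula; [FR, Theorem 3]). *Let $\gamma=(t^n,p(t))$ with $\operatorname{ord}p\ge n$. Let $X=A\partial_x+B\partial_y$ be a singular vector field, holomorphic or formal, that does not leave $\Gamma$ invariant. For $s$ near $0$, the branch $\exp(sX)(\Gamma)$ has a parametrization $(t^n,\sum_{i\ge n}a_i(s)t^i)$ with holomorphic $a_i$, equal to $\gamma$ at $s=0$. The first nonconstant $a_i$ has index*
$$k=\nu(B\,dx-A\,dy)-n .$$

The index $k$ is the *contact exponent* of $X$ with $\Gamma$. We also prove the other three principal results of [FR].

A *normal form* is a primitive parametrization
$$(t^n,t^m)\qquad\text{or}\qquad\Big(t^n,\ t^m+t^\lambda+\sum_{i>\lambda,\ i+n\notin\Lambda}a_it^i\Big),$$
where $1<n<m<\lambda$, $n\nmid m$ and $\lambda+n=\min(\Lambda\setminus S)$. Here $S$ and $\Lambda$ are those of the parametrization itself. In the first case we set $\lambda=\infty$.

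**Theorem B** (moduli problem; [HH, Theorem 2.1], [FR, §4]).

1. *Every singular branch is carried to a normal form by a map $L\circ\exp X$, with $L$ linear and $X$ holomorphic and nilpotent. For a branch $(t^n,at^m+\cdots)$ with $a\neq0$, $n<m$ and $n\nmid m$, one can omit $L$ if the nonzero coefficients of $t^m$ and $t^\lambda$ are not required to be $1$.*
2. *Two normal forms are analytically equivalent if and only if they have the same $n,m,\lambda$ and, when $\lambda<\infty$, their coefficients satisfy $a_i=u^{i-m}a_i'$ for some $u$ with $u^{\lambda-m}=1$.*

An analytic class of branches is *complete* if any member is carried to any other by $\exp X$ for some singular holomorphic $X$. It is *formally complete* if this holds with formal $X$.

**Theorem C** ([FR, Theorems 1 and 6]). *Let $\Gamma\ne\Gamma'$ be analytic branches with $\exp(\hat X)(\Gamma)=\Gamma'$ for a singular formal field $\hat X$. Then $\exp(X)(\Gamma)=\Gamma'$ for a singular holomorphic field $X$ with the same linear part. In particular, a class is complete if and only if it is formally complete.*

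**Theorem D** ([FR, Propositions 1 and 2]). *Let $\Gamma_0=(t^6,t^7+t^{10}+t^{11})$, and let $\psi$ be any local biholomorphism with 2-jet $(x+x^2+y^2,-y)$. No singular formal field $X$ satisfies $\exp(X)(\Gamma_0)=\psi(\Gamma_0)$. Thus the class of $\Gamma_0$ is not complete, and it has a nonempty Krull-open subset that no flow reaches from $\Gamma_0$.*

### Previous proofs

Zariski posed the moduli problem and found the invariant $\lambda$ [Z1, Z2]. Hefez and Hernandes solved the problem [HH]. They use the Complete Transversal Theorem [BKP], a separate computation for an exceptional family of semigroups, and a connectedness argument for uniqueness. The classification was extended to reducible curves in [HR].

Fortuny Ayuso [F] introduced flows into the problem. His is the most elementary earlier proof of the elimination step that I know. It compares the Taylor series of two flows by induction, one flow being that of an auxiliary field tangent to $\Gamma$. It then makes two reparametrizations and a case analysis. It restricts the linear part of the field and does not prove uniqueness.

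In [FR], Theorem A is proved by expressing each side through the multiplicities at the infinitely near points shared by $X$ and $\Gamma$. Eliminating a coefficient requires a further study of the field on the last exceptional divisor. Uniqueness of normal forms is quoted. Theorem D uses explicit reparametrizations, a $5\times5$ linear system, and a non-embedding criterion from [R].

### What is new

The statements are known. The contribution is the following simplification of their proofs.

- Theorem A follows, for all singular fields at once, from one chain-rule identity, (2) below. There are no blow-ups, auxiliary flows, inductions or cases.
- Integrating (2) shows that a coordinate change of positive weight and its logarithm move the Puiseux series by the same leading term. This gives existence and uniqueness in Theorem B together, for all semigroups.
- The stabilizer computation in Theorem D reduces to the fact that seven integers are distinct. No non-embedding theorem is quoted.

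For Theorem C we keep the conjugation idea of [FR] and only shorten the argument: one explicit truncation replaces the approximating sequences and their Puiseux renormalizations.

The group $G$ and the operator $\delta_p$ below appear in other notation in [HH], and the Euler field $R$ is dual to Zariski's form. For flows, rule (1) is a form of Liouville's classical formula. The curve and the 2-jet in Theorem D are those of [FR].

### Background used

A formal diffeomorphism $\varphi$ carries the branch $\gamma$ to the branch $\tilde\gamma$ when $\varphi\circ\gamma=\tilde\gamma\circ\tau$ for an invertible series $\tau$. The sets $S$ and $\Lambda$ are invariant under such maps. By truncation, they are the same for formal and for convergent functions and forms. Besides Puiseux's theorem, we use two textbook facts.

**Conductor** (see [Z2]). There is a least $c$ such that $S$ contains all integers $\ge c$. Every series in $t$ of order at least $c$ equals $h\circ\gamma$ for some $h$. One can take $h$ convergent if $\gamma$ and the series are convergent.

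**Exponential and logarithm** (see [IY, §3]). For singular $X$, the coefficients of $\exp(sX)$ are entire in $s$, and its $N$-jet depends only on the $N$-jet of $X$. A formal diffeomorphism $\varphi$ with unipotent linear part equals $\exp X$ for the nilpotent formal field $X=\sum_{j\ge1}(-1)^{j-1}(\varphi^*-1)^j/j$.

## 2. Proof of Theorem A

Write $\gamma_p=(t^n,p(t))$. For any formal field $X=A\partial_x+B\partial_y$, define
$$\delta_p(X)=\frac{\det(\gamma_p',\,X\circ\gamma_p)}{nt^{n-1}}=B\circ\gamma_p-\frac{p'}{nt^{n-1}}\,A\circ\gamma_p .$$
Then $\operatorname{ord}\delta_p(X)=\nu(B\,dx-A\,dy)-n$, and $\delta_p(X)=0$ exactly when the branch is invariant.

Suppose that $\varphi\circ\gamma_p=\gamma_q\circ\tau$. The matrix $D\varphi\circ\gamma_p$ sends $\gamma_p'$ to $\tau'\cdot(\gamma_q'\circ\tau)$, and sends $X\circ\gamma_p$ to $(\varphi_*X)\circ\gamma_q\circ\tau$. Taking determinants gives
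$$\delta_q(\varphi_*X)\circ\tau=U\,\delta_p(X),\qquad U=\frac{t^{n-1}\det(D\varphi\circ\gamma_p)}{\tau^{n-1}\tau'} .\tag{1}$$
The series $U$ is a unit.

Now let $X$ be singular and $\varphi_s=\exp(sX)$. Both components of $\varphi_s\circ\gamma_p$ have order at least $n$. The first is $b(s)t^n+\cdots$, with $b(0)=1$. On any disc about $0$ where $b\neq0$, let $\tau_s$ be the $n$-th root of this component with $\tau_0=t$. Then
$$\varphi_s\circ\gamma_p=\big(\tau_s^{\,n},\ p_s(\tau_s)\big)$$
for a series $p_s=\sum a_i(s)t^i$ with holomorphic coefficients and $p_0=p$. Differentiate in $s$, denoting this derivative by a dot:
$$A\circ\gamma_{p_s}\circ\tau_s=n\tau_s^{\,n-1}\dot\tau_s,\qquad B\circ\gamma_{p_s}\circ\tau_s=p_s'(\tau_s)\,\dot\tau_s+\dot p_s(\tau_s).$$
Eliminating $\dot\tau_s$ gives $\dot p_s=\delta_{p_s}(X)$. Since $(\varphi_s)_*X=X$, rule (1) becomes
$$\boxed{\ \dot p_s\circ\tau_s=U_s\,\delta_p(X)\ }\tag{2}$$
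with $U_s$ a unit. Hence $\dot p_s=\sum\dot a_i(s)t^i$ has order $k=\operatorname{ord}\delta_p(X)$ for every $s$. So $a_i$ is constant for $i<k$, while $\dot a_k$ vanishes nowhere. ∎

*Remark.* If $f$ is a reduced equation of $\Gamma$, then $X(f)\circ\gamma_p=(f_y\circ\gamma_p)\,\delta_p(X)$. The classical equality $\operatorname{ord}(f_y\circ\gamma_p)=c+n-1$ therefore gives the other form of the theorem in [FR], namely $k=(X(f),f)_0-n-c+1$.

## 3. Proof of Theorem C

Let $\alpha,\beta$ be convergent primitive parametrizations of $\Gamma,\Gamma'$. Then $\exp(\hat X)\circ\alpha\circ\hat\rho=\beta$ for an invertible formal series $\hat\rho$. Let $f$ be an equation of $\Gamma$, let $c$ be the conductor of $\Gamma'$, and put $N=c+2\operatorname{ord}(f\circ\beta)$. This is finite because $\Gamma\neq\Gamma'$.

Let $Y$ and $\rho$ be the Taylor polynomials of degree $N$ of $\hat X$ and $\hat\rho$. The difference $\exp(Y)\circ\alpha\circ\rho-\beta$ is convergent of order greater than $N$. Its quotient by $(f\circ\beta)^2$ has order greater than $c$, so it equals $H\circ\beta$ for a holomorphic $\mathbb C^2$-valued germ $H$.

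The map $\theta=\mathrm{id}+f^2H$ is tangent to the identity and satisfies
$$\theta\circ\alpha=\alpha,\qquad\theta\circ\beta=\exp(Y)\circ\alpha\circ\rho .$$
Thus $\theta^{-1}\circ\exp(Y)\circ\theta$ carries $\Gamma$ to $\Gamma'$, and we take $X=\theta^*Y$. The statement on completeness follows, since equal branches are joined by $X=0$. ∎

## 4. Proof of Theorem B

Fix $1<n<m$ with $n\nmid m$. Let $P$ be the set of formal series $p=t^m+O(t^{m+1})$ such that $\gamma_p$ is primitive. Give $x,y,\partial_x,\partial_y$ the weights $n,m,-n,-m$. The *weighted order* of a series is the least weight of its monomials.

A monomial of weight $w$ restricts on $\gamma_p$ to $t^w+\cdots$. The monomials of weight at most $m$ are $y$ and the $x^i$ with $in<m$. Their weights are distinct, so their leading terms cannot cancel. Hence:

$(*)$ *If either the weighted order of $h$ or $\operatorname{ord}(h\circ\gamma_p)$ is at most $m$, the two are equal.*

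In particular $m=\min(S\setminus n\mathbb Z)$ is an invariant of the branch.

Let $\mathfrak g$ be the space of formal fields all of whose monomials have positive weight. Their linear parts are multiples of $y\partial_x$, so they are nilpotent. Let $G$ be the set of formal maps
$$\varphi=(x+\text{terms of weight}>n,\ \ y+\text{terms of weight}>m).$$
These conditions say that $X$, respectively $\varphi^*-1$, strictly raises weighted orders. So $G$ is a group, $\varphi_*\mathfrak g=\mathfrak g$ for $\varphi\in G$, and the exponential and logarithmic series give $G=\exp\mathfrak g$.

For $\varphi\in G$ and $p\in P$, we have $\varphi\circ\gamma_p=\gamma_q\circ\tau$ for a unique $\tau=t+O(t^2)$ and a unique $q\in P$. This defines an action $\varphi\cdot p=q$ of $G$ on $P$. In this situation $U(0)=1$ in (1).

### The orbits

**Lemma 1.** *For $p\in P$ and $X\in\mathfrak g$, the series $\exp(X)\cdot p-p$ and $\delta_p(X)$ have the same leading term, or are both zero.*

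*Proof.* Here $b\equiv1$, so (2) holds for all $s$, with $\tau_s=t+O(t^2)$ and $U_s(0)=1$. Hence $\dot p_s$ has the same leading term as $\delta_p(X)$ for every $s$, and vanishes if $\delta_p(X)$ does. Integrate from $s=0$ to $s=1$. ∎

Let $E$ be the set of finite orders of the series $\delta_p(X)$ with $X\in\mathfrak g$. By (1), it depends only on the orbit of $p$. Call $p$ *reduced* if it has no term $t^k$ with $k\in E$.

**Lemma 2.** *Each orbit contains exactly one reduced series, and this series is a polynomial.*

*Proof.* If $p\ne q$ lie in one orbit, then $\operatorname{ord}(q-p)\in E$ by Lemma 1. So they are not both reduced.

For $k\in E$, choose $X\in\mathfrak g$ with $\operatorname{ord}\delta_p(X)=k$. By Lemma 1, the exponential of a suitable multiple of $X$ removes the term $t^k$ and leaves the lower terms unchanged. Do this successively, in increasing order, for the $k\in E$ below $N=\max(c,m+1)$. Call the result $q$.

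The part of $q$ of degree at least $N$ equals $h\circ\gamma_q$ for some $h$. By $(*)$, $h$ has weighted order greater than $m$. So $(x,y-h)$ belongs to $G$, and it removes this part. ∎

### The removable exponents

**Lemma 3.** *Let $p$ be reduced and put $\lambda=\operatorname{ord}(p-t^m)\le\infty$. With $\min\emptyset=\infty$, we have*
$$E=\{k>m:\ k+n\in\Lambda,\ k\ne\lambda\},\qquad\lambda+n=\min(\Lambda\setminus S).$$

*Proof.* The set $\Lambda-n$ consists of the finite orders of $\delta_p(X)$ over all formal fields $X$, singular or not. A monomial field $Z$ of weight $w$ satisfies
$$\delta_p(Z)=\kappa\,t^{m+w}\big(1+O(t^{\lambda-m})\big),\tag{3}$$
where $\kappa=1$ for $Z=x^iy^j\partial_y$ and $\kappa=-m/n$ for $Z=x^iy^j\partial_x$.

The monomial fields of negative weight are $\partial_x$ and the $x^i\partial_y$ with $in<m$. Their weights are distinct because $n\nmid m$. So if the least weight $w$ occurring in $X$ is negative, then $\operatorname{ord}\delta_p(X)=m+w$. The monomial fields of weight zero are $x\partial_x$ and $y\partial_y$. Therefore (3) gives
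$$\operatorname{ord}\delta_p(X)>m\iff X\in\mathfrak g\oplus\mathbb CR,\qquad\text{where } R=nx\partial_x+my\partial_y .\tag{4}$$

The series $\delta_p(R)=mp-tp'$ has order $\lambda$, and $\lambda\notin E$ because $p$ is reduced. So its leading term, if any, cannot cancel that of an element of $\delta_p(\mathfrak g)$. The finite orders occurring in (4) are thus the elements of $E$, together with $\lambda$ if it is finite. This proves the first formula.

For the second, suppose that $k=\operatorname{ord}\delta_p(X)<\lambda$. Then $k=m+w$, where $w$ is the weight of some monomial field. We saw this above when $X$ has a term of negative weight, and otherwise it follows from (3) modulo $t^\lambda$. Hence $k+n=m+n+w$ lies in the semigroup generated by $n$ and $m$, and so in $S$.

It remains to show that $\lambda+n\notin S$ when $\lambda<\infty$. Suppose that $\operatorname{ord}(h\circ\gamma_p)=\lambda+n$, and let $X=h_x\partial_y-h_y\partial_x$. Then $\delta_p(X)=(h\circ\gamma_p)'/(nt^{n-1})$ has order $\lambda$, so $X\in\mathfrak g\oplus\mathbb CR$. The linear parts of $X$ and of all elements of $\mathfrak g$ have trace zero, while $R$ has trace $n+m$. Hence $X\in\mathfrak g$ and $\lambda\in E$, a contradiction. ∎

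By Lemmas 2 and 3, the set $E$ of any $p\in P$ is given by these formulas in terms of $S$ and $\Lambda$. In particular, normal forms are reduced.

### Arbitrary equivalences

For $u\in\mathbb C^*$, the map $h_u=(u^{-n}x,u^{-m}y)$ carries $\gamma_p$ to $\gamma_{p^u}$, where $p^u(t)=u^{-m}p(ut)$. It multiplies the coefficient of $t^i$ by $u^{i-m}$ and preserves $S$ and $\Lambda$. So it sends reduced series to reduced series.

**Lemma 4.** *Let $p,q\in P$ be reduced. Suppose that $\varphi\circ\gamma_p=\gamma_q\circ\tau$ for a formal diffeomorphism $\varphi$, with $\tau=ut+\cdots$. Then $h_u\circ\varphi\in G$ and $p=q^u$.*

*Proof.* We have
$$h_u\circ\varphi\circ\gamma_p=\gamma_{q^u}\circ(\tau/u)=(t^n+\cdots,\ t^m+\cdots).$$
Applying $(*)$ to each component gives $h_u\circ\varphi\in G$. So $p$ and $q^u$ are reduced series in one orbit, and Lemma 2 gives $p=q^u$. ∎

### Conclusion

Part 2 of Theorem B follows from the invariance of $n$ and $m$, Lemma 4, and the formula for $p^u$.

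For part 1, choose linear coordinates in which $\Gamma$ has a Puiseux parametrization, and let $m$ be its first exponent not divisible by $n$. Subtracting a polynomial in $x$ from $y$ and rescaling $y$ gives a parametrization $\gamma_p$ with $p\in P$. By Lemmas 2 and 3, an element of $G$ followed by a suitable $h_u$ carries it to a polynomial normal form $\Gamma'$.

Write the composite of all these maps as $L\circ\sigma$, with $L$ linear and $\sigma$ tangent to the identity. Then $\sigma=\exp\hat X$ with $\hat X$ nilpotent. Theorem C, applied to $\Gamma$ and $L^{-1}(\Gamma')$, provides a holomorphic nilpotent $X$. If these two branches coincide, take $X=0$.

For the last assertion of part 1, conjugation by a rescaling of $y$ reduces us to $a=1$. Then apply Theorem C directly to the element of $G=\exp\mathfrak g$ given by Lemma 2. ∎

*Remark.* This also proves [FR, Theorems 4 and 5]. By Lemmas 1 and 3, every contact exponent $k>m$ other than $\lambda$ can be eliminated by the flow of a field in $\mathfrak g$, which we may truncate to a polynomial. The contact exponents below $m$ are attained by the nilpotent fields $x^i\partial_y$. A nilpotent field of contact exponent at least $m$ has no terms of negative weight, so its linear part is triangular with zero diagonal and it lies in $\mathfrak g$. Hence $m$ and, if finite, $\lambda$ are exactly the contact exponents that no nilpotent field attains.

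## 5. Proof of Theorem D

**Step 1: a formal diffeomorphism preserving $\Gamma_0$ has the 2-jet of the identity.**

Here $n=6$, $m=7$ and $p=t^7+t^{10}+t^{11}$, so $\delta_p(R)=-3t^{10}-4t^{11}$. The following fields form a basis of $\mathfrak g$ modulo the fields with zero 2-jet.

| $Z$ | $y\partial_x$ | $x^2\partial_y$ | $xy\partial_y$ | $y^2\partial_y$ | $y^2\partial_x$ | $xR$ | $yR$ |
|---|---|---|---|---|---|---|---|
| $\operatorname{ord}\delta_p(Z)$ | 8 | 12 | 13 | 14 | 15 | 16 | 17 |

A field with zero 2-jet has $\operatorname{ord}\delta_p\ge18$. The seven orders in the table are distinct and less than $18$, so no cancellation is possible. Consequently $10,11\notin E$, which means that $p$ is reduced. Also, every $Y\in\mathfrak g$ with $\delta_p(Y)=0$ has zero 2-jet.

Let $\sigma$ preserve $\Gamma_0$. Lemma 4 gives $p^u=p$, that is, $u^3=u^4=1$. So $u=1$, and $\sigma=\exp Y$ for some $Y\in\mathfrak g$, with $\sigma\cdot p=p$. By Lemma 1, $\delta_p(Y)=0$. Hence $Y$ has zero 2-jet, which proves the claim.

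**Step 2: the obstruction.**

Suppose that $\varphi=\exp X$ carries $\Gamma_0$ to $\psi(\Gamma_0)$. By Step 1 applied to $\psi^{-1}\circ\varphi$, the 2-jet of $\varphi$ is $(x+x^2+y^2,-y)$. The linear part $M$ of $X$ commutes with $e^M=\operatorname{diag}(1,-1)$, so $M=\operatorname{diag}(a,b)$ with $e^b=-1$.

The map $\Phi=\varphi\circ\varphi$ has 2-jet $(x+2x^2+2y^2,\,y)$. It belongs to the flow of $X$, so $D\Phi\cdot X=X\circ\Phi$. Compare the quadratic terms in the first component. Those of $X$ cancel, leaving
$$4ax^2+4by^2=2a(x^2+y^2).$$
Thus $a=b=0$, contradicting $e^b=-1$.

Finally, the maps $\psi$ with the given 2-jet form a Krull-open set. By Step 1 this set is a union of cosets of the stabilizer of $\Gamma_0$. Its image in the class of $\Gamma_0$ is therefore open in the quotient topology. ∎

*Remark.* The same proof applies to $(t^n,t^{n+1}+t^{n+4}+t^{n+5})$ for every $n\ge6$. The seven orders become $n+2,\,2n,\,2n+1,\dots,2n+5$, all less than $3n$. So non-complete classes exist in every multiplicity $n\ge6$.
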